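\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\Lb{\mathbb{L}} \def\disk{\mathbb{D}} \def\uc{\mathbb{S}}
\def\Dc{\mathcal{D}} \def\Ec{\mathcal{E}} \def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}} \def\Kc{\mathcal{K}} \def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}} \def\Uc{\mathcal{U}} \def\Wc{\mathcal{W}}
\def\cu{\mathcal{CU}} \def\thu{\mathrm{TH}}
\def\area{\operatorname{area}} \def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\la{\lambda} \def\om{\omega} \def\al{\alpha} \def\be{\beta}
\def\si{\sigma} \def\ol{\overline} \def\sm{\setminus}
\def\db{\bar\partial}
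\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Quadratic-like dynamics in almost every slice]
{Quadratic-like dynamics in almost every neutral slice of cubic
polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a cubic polynomial with a neutral fixed point lies outside
the closure of the Principal Hyperbolic Domain. It is conjectured to
have a quadratic-like restriction around that point. We prove this for
all multipliers outside a countable union of closed null subsets of the
unit circle. For the same multipliers, the Main Cubioid and the closure
of the Principal Hyperbolic Domain have equal slices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns complex cubic polynomials with a non-repelling fixed
point. The quadratic picture serves as a model. A quadratic polynomial
with a fixed point of multiplier $\la$ is affinely conjugate to
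$Q_\la(z)=\la z+z^2$. For $|\la|<1$, this map is hyperbolic and its
Julia set is a Jordan curve. These maps fill the interior of the Main
Cardioid, and every $Q_\la$ with $|\la|=1$ is a limit of them. In degree
three there is a second critical point, which need not follow the first.
One would like to know that, if a cubic polynomial cannot be
approximated in the same way, then its dynamics around the fixed point
is in fact quadratic.

Consider the family $\Fc$ of polynomials
$$
f_{\la,b}(z)=\la z+bz^2+z^3,
$$
and its \emph{slices} $\Fc_\la$, in which $\la$ is fixed. We identify
each slice with the $b$-plane. The \emph{Principal Hyperbolic Domain}
$\Hc\subset\Fc$ consists of the maps with $|\la|<1$ whose critical
points both lie in the immediate basin of $0$. Set $\Pc=\ol\Hc$ and
$\Pc_\la=\Pc\cap\Fc_\la$. The \emph{topological hull} $\thu(\Pc_\la)$ is
the union of $\Pc_\la$ and the bounded components of $\Fc_\la\sm\Pc_\la$.

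\begin{dfn}[\cite{bopt14,bopt16}]\label{d:cu}
Let $|\la|\le 1$. A map $f\in\Fc_\la$ belongs to the slice $\cu_\la$ of
the \emph{Main Cubioid} if its Julia set is connected and has no
repelling periodic cutpoints, and every non-repelling periodic point
other than $0$ has multiplier $1$. The map $f$ is \emph{immediately
renormalizable} if it has a quadratic-like restriction $f:U^*\to V^*$
with $0\in U^*$.
\end{dfn}

Blokh, Oversteegen, Ptacek and Timorin take the closure of $\Hc$ in the
space of affine conjugacy classes. This gives a slice
$\Pc'_\la\supset\Pc_\la$. By \cite[Theorem A]{bopt14} (see
\cite[Theorem 1.1]{bopt16}),
\begin{equation}\label{e:sandwich}
\Pc_\la\subset\Pc'_\la\subset\cu_\la\qquad\text{if } |\la|\le 1,\ \la\ne 1 .
\end{equation}
Their main result on renormalization is the following.

\begin{thm}[Theorem C of \cite{bopt16}]\label{t:bopt}
Let $|\la|\le 1$. Every map in the unbounded component of
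$\Fc_\la\sm\Pc'_\la$ is immediately renormalizable, and its
quadratic-like restriction is hybrid equivalent to $Q_\la$. Every
bounded component is of Siegel capture type or of queer type.
\end{thm}

In a component of \emph{Siegel capture type}, a critical orbit enters a
Siegel disk. In a component of \emph{queer type}, the Julia set has
positive area and carries an invariant line field \cite{bopt18}. Maps in
bounded components are not claimed to be renormalizable, and the
existence of such components is left open in \cite{bopt16}. The Siegel
capture type was later ruled out in \cite{bcot21}. Blokh, Oversteegen
and Timorin then identified the hull.

\begin{thm}[Theorem 1.10 of \cite{bot22}]\label{t:bot}
If $|\la|\le 1$, then $\thu(\Pc_\la)=\cu_\la$.
\end{thm}

What remains is the conjecture that $\thu(\Pc_\la)=\Pc_\la$, see
\cite{bot22}. In attracting slices it is known. This goes back to the
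work of Faught and of Roesch \cite{roe07} on the slice $\Fc_0$.

\begin{thm}[Theorem $A'$ of \cite{pt09}, cf.\ Lemma 3.7 of \cite{bopt16}]
\label{t:pt}
If $|\la|<1$, then the image of $\Pc_\la$ under $b\mapsto b^2$ is a
closed Jordan disk. In particular, $\thu(\Pc_\la)=\Pc_\la$.
\end{thm}

On the unit circle, R.~Zhang \cite{zha22} described the central part of
the slice for roots of unity. J.~Yang and R.~Zhang \cite{yz23} settled
the case of rotation numbers of bounded type. Both papers use puzzles,
and together they cover a set of multipliers of measure zero. We know of
no earlier result on the conjecture for irrational rotation numbers of
unbounded type. The a priori bounds of \cite{dlz26} allow all rotation
numbers, but they concern polynomials with all critical points on the
boundary of a Siegel disk, and limits of those. We do not use them.

\section{Main results}\label{s:main}

We approach a neutral slice through attracting slices and keep track of
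area in the parameter plane. For $0<|\la|<1$, the slice $\Fc_\la$ splits
into three parts. The first is $\Hc\cap\Fc_\la$. The second is the open
set of maps outside $\Hc$ for which both critical orbits converge to
$0$. Its components are called \emph{capture components}. The third part
is the closed set $\Nc_\la$ of maps with a critical orbit that does not
converge to $0$. It contains the whole bifurcation locus, whose area is
not known to be zero.

Let $\Lb=\{L\in\C:\Re L<0\}$. Changing the multiplier by a
quasi-conformal deformation in the basin of $0$ gives quasi-conformal
homeomorphisms
$$
\Phi_{L_0,L}:\Fc_{e^{L_0}}\to\Fc_{e^L},\qquad L_0,L\in\Lb .
$$
We recall their construction in Section~\ref{s:motion}, where the
following is proved.

\begin{thmA}
For all $L_0,L\in\Lb$, we have $\db\Phi_{L_0,L}=0$ almost everywhere on
$\Nc_{e^{L_0}}$.
\end{thmA}

Fix the base multiplier $\la_0=e^{-1}$ and write $\Phi_L=\Phi_{-1,L}$. A
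\emph{cell} is either a capture component in $\Fc_{\la_0}$ or a single
point of $\Nc_{\la_0}$. In Section~\ref{s:area} we show that, in almost
every neutral slice, a disk outside $\Pc$ cannot avoid the limits of all
cells.

\begin{thmB}
For almost every $\theta\in\R$, there is a sequence
$L_n\to 2\pi i\theta$ in $\Lb$ with the following property. Let
$\la=e^{2\pi i\theta}$, and let $\Dc\subset\Fc_\la\sm\Pc_\la$ be a closed
disk of maps with connected Julia sets. Then there is a cell $S$ such
that, in the $b$-plane, $\Phi_{L_n}(S)$ meets $\Dc$ for infinitely
many $n$.
\end{thmB}

Our main result is deduced from Theorem B in Section~\ref{s:proofC}.

\begin{thmC}
There is a set $\Ec\subset\uc$, which is a countable union of closed
sets of Lebesgue measure zero, such that the following holds for every
$\la\in\uc\sm\Ec$.
\begin{enumerate}
\item The set $\Fc_\la\sm\Pc_\la$ has no bounded components.
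\item We have $\Pc_\la=\Pc'_\la=\cu_\la$.
\item A map $f\in\Fc_\la$ is immediately renormalizable if and only if
$f\notin\Pc_\la$. In this case its quadratic-like restriction is hybrid
equivalent to $Q_\la$.
\end{enumerate}
\end{thmC}

Thus only the first alternative of Theorem~\ref{t:bopt} occurs for a set
of multipliers that has full measure and is residual in $\uc$. It
includes almost every Siegel slice and a generic Cremer slice.

Theorem C falls short of the full conjecture: we do not prove that $\Ec$
can be taken empty, and we have no arithmetic description of it. Nor do
we exclude queer components lying inside $\Pc_\la$.

Several of our tools have earlier sources. The maps $\Phi_{L_0,L}$ form
the Branner--Hubbard motion for attracting basins studied by Petersen
and Tan Lei \cite{pt06,pt09}. Generating series along critical orbits,
and the determinants made from them, come from the work of Levin, Sodin
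and Yuditski \cite{lsy91} and of Levin \cite{lev02}.
Lemma~\ref{l:deriv} is a variant of an estimate of Denker, Przytycki and
Urba\'nski \cite{dpu96}. The idea of applying Fatou's theorem in the
multiplier disk is due to Yoccoz \cite{yoc95}, who used it to prove that
almost every $Q_\la$ with $|\la|=1$ is linearizable.

\medskip

{\footnotesize \emph{Notation and Preliminaries:} $\disk$ is the open
unit disk, $\uc$ is its boundary, and $f^{\circ n}$ is the $n$-th
iterate of $f$. The Julia set and the filled Julia set are $J(f)$ and
$K(f)$. We let $G(f)$ be the largest value of the Green function of $f$
at a critical point. The function $G$ is continuous on $\Fc$, and the
sets $\{|\la|\le 1,\ G\le m\}$ are compact \cite{bh88}. The pullback of
a Beltrami coefficient is $f^*\mu=(\mu\circ f)\,\ol{f'}/f'$. For
standard facts on linearization and external rays, see \cite{mil06}.}

\section{The multiplier motion}\label{s:motion}

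\subsection{Construction}
Let $L_0\in\Lb$ and $f=f_{e^{L_0},b}$. Let $\phi$ be a Koenigs function
of $f$, defined in the whole basin of $0$, so that
$\phi\circ f=e^{L_0}\phi$ and $\phi'(0)\ne 0$. Put
$$
\nu_f=\frac{\phi\,\ol{\phi'}}{\ol\phi\,\phi'}\ \text{ in the basin of }0,
\qquad \nu_f=0\ \text{ elsewhere}.
$$
Then $f^*\nu_f=\nu_f$. For $L\in\Lb$, let $h$ be the quasi-conformal
homeomorphism with Beltrami coefficient
$\frac{L-L_0}{L+\ol{L_0}}\,\nu_f$ such that $h(0)=0$ and
$h(z)=z+a+O(1/z)$ at infinity. In the coordinate $\log\phi$, this
coefficient belongs to the real linear map that fixes $2\pi i$ and sends
$L_0$ to $L$. Hence $h\circ f\circ h^{-1}=f_{e^L,\,b-3a}$. We set
$\Phi_{L_0,L}(b)=b-3a$.

The description in the coordinate $\log\phi$ shows that
$\Phi_{L_1,L_2}\circ\Phi_{L_0,L_1}=\Phi_{L_0,L_2}$, so these maps are
bijections. By the Ahlfors--Bers theorem, $\Phi_{L_0,L}(b)$ is
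holomorphic in $L$. We therefore have a holomorphic motion of the plane.
It is jointly continuous and quasi-conformal in $b$ \cite{mss83}, and
its Beltrami coefficient is a holomorphic function of $L$ with values in
$L^\infty$ \cite{br86}.

Since $h$ is a conjugacy, the motion preserves the three parts of the
slice. By continuity it also preserves $\Pc$. Since $h$ is conformal in
the basin of infinity and tangent to the identity at infinity, it
preserves $G$ and the arguments of external rays.

For a bounded compactly supported $\mu$, put
$$
T\mu(z)=-\frac1\pi\int\mu(\zeta)
\left(\frac1{\zeta-z}-\frac1\zeta\right)dA(\zeta).
$$
This is the unique bounded continuous function with $\db T\mu=\mu$ and
$T\mu(0)=0$. It is $O(|z|\log(1/|z|))$ at $0$. The bounds depend only on
$\|\mu\|_\infty$ and on a disk containing the support. The derivative of
$h$ in $L$ at $L_0$ is $T\nu_f/(2\Re L_0)$. Thus the velocity of the
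motion is
\begin{equation}\label{e:velocity}
\frac{\partial}{\partial L}\Phi_{L_0,L}(b)\Big|_{L=L_0}
=\frac{\be(b)}{2\Re L_0},\qquad\text{where } \be(b)=-3\,T\nu_f(\infty).
\end{equation}
Theorem A will follow from its infinitesimal version.

\begin{prop}\label{p:inf}
Given $M>0$, for all sufficiently small $\la\ne 0$ the distribution
$\db\be$ on $\{|b|<M\}\subset\Fc_\la$ is a function that vanishes almost
everywhere on $\Nc_\la$.
\end{prop}

Note that $\db\be\in L^\infty$, as $\be$ is proportional to the velocity
of a holomorphic motion. We will write $\be$ as a limit of functions
$\be_n$ with $\db\be_n=0$ almost everywhere on $\Nc_\la$. This alone is
not enough, since $\db\be_n$ might concentrate near $\Nc_\la$. The point
is that the Abel means of $\db\be_n$ are uniformly bounded. The bound
comes from the next lemma, in which it matters that $2/3<1$.

\begin{lem}\label{l:zerofree}
There is an absolute constant $R_*$ with the following property. Let
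$R\ge R_*$, and let $F$ be holomorphic near the disk $|t|\le R$, with
$|F|\le R^N$ on this disk. If $F(0)=1$ and $F$ has no zeros in $\disk$,
then
$$
|F(1)|\le t^{-2N/3}\,|F(t)|\qquad\text{for } 0<t<1 .
$$
\end{lem}

\begin{proof}
Let $z_1,\dots,z_n$ be the zeros of $F$ in the disk $|t|<\rho=R^{1/10}$,
and write
$$
F(t)=F_1(t)\prod_{k=1}^n\frac{R(t-z_k)}{R^2-\ol z_kt}.
$$
Then $|F_1|\le R^N$ by the maximum principle, and
$|F_1(0)|\ge(R/\rho)^n$. Hence $n\le 10N/9$. The function
$N\log R-\log|F_1|$ is harmonic and nonnegative for $|t|<\rho$, and it
is at most $N\log R$ at $0$. By Harnack's inequality, its gradient on
$\ol\disk$ is at most $4N\log R/\rho$ if $R$ is large. For
$1\le|z|<\rho$ and $0<t<1$, we have
$$
\left|\frac{1-z}{t-z}\right|\le\frac2{1+t}\le t^{-1/2},\qquad
\left|\frac{R^2-\ol zt}{R^2-\ol z}\right|\le 1+\frac{1-t}R .
$$
Since $1-t\le\log(1/t)$, we get $|F(1)|\le t^{-\gamma N}|F(t)|$ with
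$\gamma=\frac59+\frac{10}{9R}+\frac{4\log R}{\rho}$. For large $R$ this
is less than $\frac23$.
\end{proof}

\subsection{Critical orbits for small multipliers}\label{ss:small}
If $|\la|\le 1/10$ and $|b|\le 1/3$, then the disk $|z|\le 1/2$ contains
both critical points and lies in the basin of $0$. So it is enough to
prove Proposition~\ref{p:inf} on the annulus $\Kc=\{1/3<|b|<M\}$. We
take $M\ge 1$ so large that, for each $|\la|\le 1$, some map in $\Kc$
has an escaping critical point.

For small $\la$, the critical points of $f=f_{\la,b}$ are holomorphic
functions of $b$ near $\ol\Kc$, and
$$
\om_1=-\frac\la{2b}+O(\la^2),\qquad f(\om_1)=-\frac{\la^2}{4b}+O(\la^3),
\qquad \om_2=-\frac{2b}3+O(\la).
$$
Put $r=1/(10M)$, $U=\{|z|<r\}$ and $U_0=\{|z|<|\la|r\}$. If $\la\ne 0$
is small, then for all $b$ near $\ol\Kc$:
\begin{itemize}
\item $|f(z)|\le|z|/2$ near $\ol U$, and $|f'-\la|<|\la|/2$ on $U_0$;
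\item $|\om_1|<r/2$, $|\om_2|>1/5$ and $f(\om_1)\in U_0\sm\{0\}$.
\end{itemize}
In particular, $f$ and $\phi$ are univalent on $U_0$. We normalize
$\phi=\phi_b$ by $\phi(f(\om_1))=1$. For $i=1,2$, set
$$
\xi^i_k=f^{\circ k}(\om_i),\qquad D^i_k=f'(\xi^i_1)\cdots f'(\xi^i_k),
\qquad D^i_0=1 .
$$
Call $b\in\Kc$ \emph{generic} if the points $\xi^i_k$ and $0$ are all
distinct. The points $\xi^1_k$ and $0$ are always distinct. Each
coincidence involving the orbit of $\om_2$ defines a discrete subset of
$\Kc$, because $\om_2$ escapes for some $b\in\Kc$. So all but countably
many $b$ are generic.

Call $b$ \emph{attracted} if $\xi^2_k\to 0$. The other points of $\Kc$
form $\Nc_\la\cap\Kc$. For attracted $b$, let $j=j(b)\ge 1$ be the first
time at which $\xi^2_j\in U$.

\begin{lem}\label{l:deriv}
There is $\kappa\ge 1$, depending only on $M$, such that
$|D^2_k|\ge\kappa^{-k}$ whenever $b$ is generic and attracted and
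$k<j(b)$.
\end{lem}

\begin{proof}
Write $\xi_l=\xi^2_l$ and $d_l=|\xi_l-\om_2|$. For $l<j$, we have
$|f'(\xi_l)|=3|\xi_l-\om_1|d_l\ge rd_l$. So it suffices to bound
$d_1\cdots d_k$ from below. Choose $M_1\ge 2$, depending only on $M$,
such that $|f'(z)|\le M_1|z-\om_2|$ on a disk containing the
$1$-neighborhood of $K(f)$. Put $e_l=12M_1d_l$. All $e_l$ are bounded by
a constant $e_*\ge 1$ that depends only on $M$.

\smallskip
\noindent\emph{Claim. Let $0\le p<q$ and $\delta=\max(d_p,d_q)$. If
$d_l\ge\delta$ for $p<l<q$, then there is $m$ with $p<m\le q$ and
$12M_1\delta\,e_{p+1}\cdots e_{m-1}\ge 1$.}
\smallskip

Suppose not. Then the numbers $r_m=6M_1\delta^2e_{p+1}\cdots e_{m-1}$,
$p<m\le q$, are all less than $\delta/2$. Also $\delta<1/24$, so the
disk $B$ of radius $2\delta$ around $\om_2$ does not contain $0$. The
set $f(B)$ lies within $r_{p+1}$ of $\xi_{p+1}$. For $p<m<q$, we have
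$r_m<d_m$, so $|f'|\le e_m$ within $r_m$ of $\xi_m$. By induction,
$f^{\circ(q-p)}(B)$ lies within $\delta/2$ of $\xi_q$, and so it is
compactly contained in $B$. Then $\om_2$ is attracted to a cycle other
than $0$, a contradiction. The Claim is proved.

We now run through the indices $1,\dots,k$, starting from $p=1$. Suppose
that $d_q\le d_p$ for some $q$ with $p<q\le k$, and take the first such
$q$. The Claim gives $m\le q$ with $e_p\cdots e_{m-1}\ge 1$, and we
continue from $m$. If there is no such $q$, we call $p$ exceptional and
continue from $p+1$.

Let $p_1<p_2<\dots$ be the exceptional indices, and put $p_0=0$. Since
$d_0=0$, we have $d_{p_{s-1}}<d_{p_s}$ for all $s$. Hence the last index
$p<p_s$ with $d_p\le d_{p_s}$ satisfies $p\ge p_{s-1}$. The Claim,
applied to $p$ and $p_s$, gives $e_{p_s}\ge e_*^{-(p_s-p_{s-1})}$.
Multiplying all these estimates, we obtain $e_1\cdots e_k\ge e_*^{-k}$.
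\end{proof}

We now fix $R=\max(R_*,(2\kappa)^{10})$, and then fix a small $\la\ne 0$
with $|\la|<1/(2R)$. Until the end of the proof of
Proposition~\ref{p:inf}, constants denoted by $C$ may depend on $M$ and
$\la$, but not on $b$.

\subsection{A linear system}
Let $u_0$ be any continuous compactly supported function with $u_0(0)=0$
and $\db u_0\in L^\infty$. Define
$$
u_n=T\big((f^{\circ n})^*\db u_0\big),\qquad g_n=u_n\circ f-f'\,u_{n+1}.
$$
For $n=0$, the first formula gives back $u_0$. The coefficients
$(f^{\circ n})^*\db u_0$ are uniformly bounded and supported in one
disk, so the functions $u_n$ obey uniform bounds. Each $g_n$ satisfies
$\db g_n=0$, vanishes at $0$, and is $O(z^2)$ at infinity. Thus
$$
g_n(z)=\al_nz+\be_nz^2,\qquad \be_n=-3u_{n+1}(\infty),
$$
and the sequences $\al_n$, $\be_n$ are bounded. Introduce the series
$\widehat\al=\sum\al_nt^n$, $\widehat\be=\sum\be_nt^n$ and
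$$
A_i=\sum_{k\ge 0}\frac{\xi^i_k}{D^i_k}\,t^k,\qquad
B_i=\sum_{k\ge 0}\frac{(\xi^i_k)^2}{D^i_k}\,t^k,\qquad
\si_i=\sum_{k\ge 0}\frac{u_0(\xi^i_{k+1})}{D^i_k}\,t^k .
$$
If $b$ is generic and $\xi^i_k\to 0$, then linearization at $0$ gives
\begin{equation}\label{e:tail}
\frac{\xi^i_k}{D^i_k}=\frac{\phi(\xi^i_1)}{\la\,\phi'(\xi^i_1)}+O(|\la|^k).
\end{equation}
Hence $(1-t)A_i$ and $B_i$ are holomorphic for $|t|<1/|\la|$. For $i=1$,
this holds for every $b$, and these two functions are holomorphic in
$(b,t)$ and bounded on $\ol\Kc\times\{|t|\le R\}$.

\begin{lem}\label{l:system}
If $D^2_m\ne 0$, then the equations
\begin{equation}\label{e:system}
A_i\widehat\al+B_i\widehat\be=\si_i,\qquad i=1,2,
\end{equation}
hold modulo $t^m$. If $b$ is generic and attracted, they hold for all
$t\in\disk$.
\end{lem}

\begin{proof}
The series $u=\sum u_nt^n$ and $g=\sum g_nt^n$ satisfy
$g=u\circ f-f'\,(u-u_0)/t$. Evaluate this at $\xi^i_k$, multiply by
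$t^k/D^i_k$, and sum over $0\le k\le m$. Since $f'(\xi^i_0)=0$, the sum
telescopes to
$$
\sum_{k\le m}\frac{g(\xi^i_k)}{D^i_k}\,t^k
-\sum_{k<m}\frac{u_0(\xi^i_{k+1})}{D^i_k}\,t^k
=\frac{u(\xi^i_{m+1})}{D^i_m}\,t^m .
$$
This proves the first claim. If $b$ is generic and attracted, then
$u(\xi^i_{m+1})=O(m|\la|^m)$ for fixed $t\in\disk$, while $|D^i_m|$ is
comparable to $|\la|^m$. So the right side tends to $0$.
\end{proof}

For generic attracted $b$, define
$$
\Delta(t)=(1-t)(A_1B_2-A_2B_1),\qquad w(b)=\phi_b(\xi^2_1(b)).
$$
The function $w$ is holomorphic near every attracted parameter.

\begin{lem}\label{l:det}
Let $b$ be generic and attracted, and let $j=j(b)$.
\begin{enumerate}
\item The function $\Delta$ has no zeros in $\disk$.
\item We have $|\Delta(0)|\ge 1/C$, and $|\Delta(t)|\le C(2\kappa R)^j$
for $|t|\le R$.
\item We have $|w'(b)/\phi'(\xi^2_1)|\le C|\Delta(1)|$.
\end{enumerate}
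\end{lem}

\begin{proof}
(1) Fix $i$. Take a smooth $u_0$ that equals $1$ at $\xi^i_1$ and
vanishes at $0$ and at all other points of the two critical orbits. Then
$(\si_1,\si_2)$ is the $i$-th coordinate vector. By
Lemma~\ref{l:system}, the matrix of the system \eqref{e:system} is onto
for every $t\in\disk$.

(2) The first bound holds since $\Delta(0)=\om_1\om_2(\om_2-\om_1)$. For
the second one, put $P_t(z)=(1-t)(A_1z^2-B_1z)$ and
$$
y(z)=\sum_{k\ge 0}
\frac{P_t(f^{\circ k}(z))}{(f^{\circ(k+1)})'(z)}\,t^k,\qquad z\in U_0 .
$$
The coefficient of $z$ in $P_t$ contains the factor $1-t$. As with
\eqref{e:tail}, it follows that $y$ is holomorphic in $(b,t,z)$ for all
$b$ near $\ol\Kc$, $|t|<1/|\la|$ and $z\in U_0$. It satisfies
\begin{equation}\label{e:y}
f'(z)\,y(z)=P_t(z)+t\,y(f(z)).
\end{equation}
At $z=\om_1$, the right side of \eqref{e:y} equals
$(1-t)(A_1B_1-B_1A_1)=0$. The only zero of $f'$ near $\ol U$ is the
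simple zero $\om_1$, and $|f(z)|\le|z|/2$ there. Hence \eqref{e:y}
extends $y$ holomorphically, in finitely many steps, to all $z$ near
$\ol U$. By compactness, $|y|\le C$ for $b\in\Kc$, $|t|\le R$ and
$z\in U$. Now
$$
\Delta(t)=\sum_{k\ge 0}\frac{P_t(\xi^2_k)}{D^2_k}\,t^k
=\sum_{k<j}\frac{P_t(\xi^2_k)}{D^2_k}\,t^k
+\frac{y(\xi^2_j)}{D^2_{j-1}}\,t^j
$$
for $|t|<1$. The last expression equals $\Delta(t)$ for $|t|\le R$ as
well, by analytic continuation. By Lemma~\ref{l:deriv}, it is at most
$C(j+1)(\kappa R)^j$.

(3) Let $\widetilde\phi=\lim\la^{-k}f^{\circ k}$, and put
$p_i=\widetilde\phi(\xi^i_1)$ and $s_i=\widetilde\phi'(\xi^i_1)$. The
chain rule gives
$\partial_b\xi^i_{k+1}=D^i_k\sum_{l\le k}(\xi^i_l)^2/D^i_l$. Multiplying
by $\la^{-k}$ and passing to the limit, we get
$\partial_bp_i=s_iB_i(1)$. By \eqref{e:tail}, the value of $(1-t)A_i$ at
$t=1$ is $p_i/(\la s_i)$. Since $w=p_2/p_1$ and
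$\phi'(\xi^2_1)=s_2/p_1$, we obtain
$$
\Delta(1)=\frac{p_1\,\partial_bp_2-p_2\,\partial_bp_1}{\la s_1s_2}
=\frac{p_1}{\la s_1}\cdot\frac{w'}{\phi'(\xi^2_1)} .
$$
The factor $p_1/(\la s_1)$ is continuous and nonzero on $\ol\Kc$.
\end{proof}

\subsection{Conformality of the motion}

\begin{proof}[Proof of Proposition~\ref{p:inf}]
Choose a compactly supported function $V$, smooth away from $0$, such
that $V(\zeta)=\zeta\log|\zeta|^2$ near $0$. Then $\db V$ is bounded and
equals $\zeta/\ol\zeta$ near $0$. Put $u_0=V(\phi)/\phi'$ on $U_0$ and
$u_0=0$ elsewhere. We take the support of $V$ so small that $u_0$ is
supported in $\frac12U_0$ for all $b\in\ol\Kc$.

Near $0$ we have $\db u_0=\nu_f$. Hence
$(f^{\circ n})^*\db u_0\to\nu_f$ boundedly almost everywhere. By
dominated convergence, the functions $\be_n(b)$ are continuous and
converge boundedly to $\be(b)$. So do their Abel means
$(1-t)\widehat\be(t,b)$ as $t\to 1$ along $(0,1)$. From now on, $\db$ is
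taken in the variable $b$.

\smallskip
\emph{Step 1: the pointwise derivative.}
The matrix of \eqref{e:system} is invertible at $t=0$. So, on the set
where $D^2_{n+1}\ne 0$, the function $\be_n$ is a linear combination of
the values $u_0(\xi^i_k)$, $k\le n+1$, with coefficients holomorphic in
$b$. In particular, $\be_n$ is smooth outside a discrete subset of
$\Kc$. The values $u_0(\xi^1_k)=V(\la^{k-1})/\phi'(\xi^1_k)$ are
holomorphic in $b$. If $b\in\Nc_\la$, then each $u_0(\xi^2_k)$ vanishes
identically near $b$. Thus $\db\be_n(b)=0$ for generic $b\in\Nc_\la$. We
set $H(t,b)=0$ for these $b$.

For generic attracted $b$, Cramer's rule shows that
$(1-t)\sum t^n\,\db\be_n(b)$ is the Taylor series of
$$
H(t,b)=(1-t)\,\frac{(1-t)A_1\,\db\si_2}{\Delta(t)},
$$
where $\si_2$ is differentiated termwise. If $\xi^2_{k+1}\in U_0$, then
$\phi(\xi^2_{k+1})=\la^kw$ and
$\phi'(\xi^2_{k+1})D^2_k=\la^k\phi'(\xi^2_1)$. Therefore the $k$-th
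coefficient of $\db\si_2$ is at most $C|w'/\phi'(\xi^2_1)|$ in modulus.
It is zero for $k<j-1$. By parts (1) and (3) of Lemma~\ref{l:det},
$H(\cdot,b)$ is holomorphic in $\disk$ and
\begin{equation}\label{e:H}
|H(t,b)|\le C\,\frac{|1-t|}{1-|t|}\,|t|^{j-1}
\left|\frac{\Delta(1)}{\Delta(t)}\right| .
\end{equation}

\smallskip
\emph{Step 2: bounds independent of $b$.}
By Lemma~\ref{l:det} and the choice of $R$, Lemma~\ref{l:zerofree}
applies to $F=\Delta/\Delta(0)$ with $N=\frac{11}{10}j+C$. Hence
\begin{equation}\label{e:ratio}
|\Delta(1)/\Delta(t)|\le t^{-3j/4-C},\qquad 0<t<1 .
\end{equation}
Together with \eqref{e:H}, this gives
\begin{equation}\label{e:unif}
|H(t,b)|\le C\qquad\text{for all } t\in[\tfrac12,1)\text{ and all generic } b .
\end{equation}

We also need a bound for complex $t$. The function $N\log R-\log|F|$ is
nonnegative and harmonic in $\disk$, and it equals $N\log R$ at $0$. Fix
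$t_0\in(0,1)$. By Harnack's inequality,
$|F(t_0)/F(t)|\le e^{c|t-t_0|j}$ for $t$ near $t_0$, with $c$
independent of $b$. By \eqref{e:H} and \eqref{e:ratio}, $|H(t,b)|$ is
then at most a constant times
$\big(|t|\,t_0^{-3/4}e^{c|t-t_0|}\big)^j$. The base of this power is
less than $1$ for $t$ near $t_0$. For $|t|\le 1/2$, Harnack's inequality
gives $|F(1)/F(t)|\le R^{3N}$, so that $|H(t,b)|\le C(R^4|t|)^{j-1}$.

Thus there is a connected open set $O$ with
$[0,1)\subset O\subset\disk$ such that $H$ is bounded on compact subsets
of $O$, uniformly in $b$.

\smallskip
\emph{Step 3: the distributional derivative.}
By Cauchy's estimates at $t=0$, each pointwise derivative $\db\be_n$ is
essentially bounded on $\Kc$. Since $\be_n$ is continuous and is smooth
outside a discrete set, this is also its distributional derivative. Let
$\chi$ be a test function on $\Kc$. The functions
$$
-\int(1-t)\widehat\be(t,b)\,\db\chi(b)\,dA(b)\qquad\text{and}\qquad
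\int H(t,b)\,\chi(b)\,dA(b)
$$
are holomorphic in $t\in O$ and have the same Taylor series at $0$. So
they coincide, and $H(t,\cdot)$ is the distributional $\db$-derivative
of the Abel mean for every $t\in(0,1)$. By \eqref{e:unif}, $H(t,\cdot)$
converges to $\db\be$ in the weak$^*$ topology of $L^\infty(\Kc)$ as
$t\to 1$. Each $H(t,\cdot)$ vanishes almost everywhere on $\Nc_\la$, and
hence so does $\db\be$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $m>0$, and put $X=\Nc_{e^{L_0}}\cap\{G\le m\}$. All sets
$\Phi_{L_0,L}(X)$ lie in one disk $|b|<M$. Let $\mu_L$ be the Beltrami
coefficient of $\Phi_{L_0,L}$.

Suppose that $\Re L$ is so negative that Proposition~\ref{p:inf} applies
to $e^L$. By \eqref{e:velocity}, the Beltrami coefficient of
$\Phi_{L,L'}$ is
$$
\frac{L'-L}{2\Re L}\,\db\be+O(|L'-L|^2)
$$
in $L^\infty$. So it is $O(|L'-L|^2)$ on $\Phi_{L_0,L}(X)$. By the
composition formula, $\mu_{L'}-\mu_L=O(|L'-L|^2)$ in $L^\infty(X)$.

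Thus the holomorphic function $L\mapsto\mu_L|_X$ has zero derivative on
a half-plane. It is therefore constant on $\Lb$, and its value at $L_0$
is $0$. Since $m$ is arbitrary, the theorem follows.
\end{proof}

\section{Capture components and boundary values}\label{s:area}

The motion is not conformal in capture components. We will instead move
a part of each such component conformally. For suitable $L$, this part
carries a definite share of the area.

\subsection{Bubbles}
Let $L\in\Lb$, $\la=e^L$ and $Q=Q_\la$. Denote by $A_\la$ the basin of
$0$ for $Q$ and by $c=-\la/2$ the critical point. Let $\phi$ be the
Koenigs function of $Q$ with $\phi(c)=1$. There is a domain $Z\ni 0$,
with $c$ on its boundary, such that $\phi$ maps $Z$ conformally onto
$\disk$ and $\ol Z$ homeomorphically onto $\ol\disk$
\cite[\S 8]{mil06}. We have $Q(\ol Z)\subset Z$.

Put $Z'=2c-Z$. The domains $Z$ and $Z'$ are disjoint, and their union is
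$Q^{-1}(Q(Z))$. A \emph{bubble} is either $Z$ or a component of
$Q^{-k}(Z')$ with $k\ge 0$. Bubbles are pairwise disjoint. The orbit of
$Q(c)$ stays in $Z$, so $\phi$ maps every bubble conformally onto a
round disk centered at $0$.

The maps $(\phi|_Z)^{-1}$ and $2c-(\phi|_Z)^{-1}$ are holomorphic on
$\Lb\times\disk$. The second one can be lifted by all branches of all
iterates of $Q$, since $\Lb\times\disk$ is simply connected. We obtain a
countable family of holomorphic maps $\gamma_Y:\Lb\times\disk\to\C$. For
each $L$, the maps $\gamma_Y(L,\cdot)$ parameterize the bubbles of
$Q_{e^L}$ conformally, each bubble exactly once.

\begin{lem}\label{l:bubbles}
There is an absolute constant $C_0$ with the following property. Let
$p/q$ be a reduced fraction with $q\ge 2$, and let
\begin{equation}\label{e:L}
L=2\pi i\,\frac pq-\frac{2\pi}{q^2},\qquad \la=e^L .
\end{equation}
Then every univalent function $\psi$ on $A_\la$ satisfies
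$$
\area\psi(A_\la)\le C_0\sum_Y\area\psi(Y),
$$
where $Y$ runs over all bubbles.
\end{lem}

\begin{proof}
Put $\ell=2\pi/q$ and $\Lambda=L\Z+2\pi i\Z$. The lattice $\Lambda$
consists of horizontal rows at distance $\ell$ from each other, and each
row has spacing $\ell$. Let $\Pi$ be the square
$|\Re\zeta|,|\Im\zeta|\le 1/2$, and let $\Pi'$ be the interior of
$2\Pi$. The squares $y+\ell\Pi$, $y\in\Lambda$, tile the plane. The
square $y+\ell\Pi'$ contains no lattice point but $y$, and $\exp$ is
injective on it.

The open sets $Q^{-n}(Z)$ exhaust $A_\la$, and $\phi$ maps $Q^{-n}(Z)$
properly onto the disk of radius $|\la|^{-n}$. The critical points of
$\phi$ are the iterated preimages of $c$. They are simple, and the
critical values are powers of $\la$. It follows that each component $W$
of $\phi^{-1}(\exp(y+\ell\Pi'))$ is a covering of degree $d\le 2$ over
$\exp(y+\ell\Pi')$, branched at most over $e^y$. So there is a conformal
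isomorphism
$$
\chi:\{\zeta:\zeta^d\in\Pi'\}\to W,\qquad
\phi(\chi(\zeta))=\exp(y+\ell\zeta^d).
$$
Call $\chi(\{\zeta^d\in\Pi\})$ the \emph{tile} with \emph{center}
$z=\chi(0)$. The tiles have disjoint interiors and cover
$A_\la\sm\phi^{-1}(0)$.

We claim that $z$ lies in the closure of a bubble. This is clear if
$z\in Z$. Otherwise let $z'=Q^{\circ k}(z)$ be the last point of its
orbit outside $Z$. Since $\phi(Q(z'))$ is a positive power of $\la$, the
point $Q(z')$ lies in $Q(\ol Z)$. Hence $z'\in\ol Z\cup\ol{Z'}$. If
$z'\in\ol Z\sm Z$, then $\phi(z')$ is a power of $\la$ of modulus $1$,
so $z'=c\in\ol{Z'}$. In either case $z'\in\ol{Z'}$, which proves the
claim.

Let $Y$ be a bubble with $z\in\ol Y$, and let $\rho\ge|e^y|$ be the
radius of $\phi(Y)$. The part of $y+\ell\Pi'$ with real part less than
$\log\rho$ is convex. Its image under $(\phi|_Y)^{-1}\circ\exp$ is
connected and accumulates at $z$, so this image lies in $W$. Therefore
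$Y$ contains the $\chi$-image of a component of
$\{\zeta:\zeta^d\in\Pi,\ \Re\zeta^d<0\}$.

The univalent function $\psi\circ\chi$ is defined on one of two fixed
domains. By the Koebe distortion theorem, the area of the $\psi$-image
of the tile is at most $C_0$ times the area of the $\psi$-image of its
intersection with $Y$. It remains to sum over all tiles.
\end{proof}

\subsection{Capture components}
Let $\Uc\subset\Fc_{\la_0}$ be a capture component. Then
$\Uc_L=\Phi_L(\Uc)$ is a capture component in $\Fc_{e^L}$. The next
lemma is standard (cf.\ \cite{roe07}). We include the argument because
we need the dependence on $L$.

\begin{lem}\label{l:param}
There are conformal isomorphisms
$\psi_\Uc(L,\cdot):A_{e^L}\to\Uc_L$ such that $\psi_\Uc(L,z)$ is
holomorphic in $(L,z)$.
\end{lem}

\begin{proof}
Let $f\in\Uc_L$, and let $A(f)$ be the immediate basin of $0$. The map
$f$ has degree two on $A(f)$. So there is a unique conformal conjugacy
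$\eta_f:A(f)\to A_{e^L}$ between $f$ and $Q_{e^L}$. Near $0$ it is
obtained from the two Koenigs functions, normalized at the critical
points. By Hartogs' lemma, $\eta_f(z)$ is holomorphic in $(L,b,z)$.

Let $\om_2$ be the critical point outside $A(f)$, and let $k$ be the
first time at which its orbit enters $A(f)$. This time is constant over
all $\Uc_L$, since the maps are hyperbolic. The function
$$
\pi_L(f)=\eta_f(f^{\circ k}(\om_2))
$$
is holomorphic in $(L,b)$. It suffices to show that
$\pi_L:\Uc_L\to A_{e^L}$ is a bijection.

Fix $f$, and let $W_0$ be the Fatou component containing $\om_2$. The
map $\eta_f\circ f^{\circ(k-1)}$ takes $W_1=f(W_0)$ conformally onto
$A_{e^L}$. For $z\in A_{e^L}$, choose a quasi-conformal homeomorphism
$\tau_z$ of $W_1$ that is the identity near the boundary and sends
$f(\om_2)$ to the point corresponding to $z$. We can make $\tau_z$ and
its Beltrami coefficient depend continuously on $z$, with
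$\tau_z=\mathrm{id}$ for $z=\pi_L(f)$.

Replace $f$ by $\tau_z\circ f$ on $W_0$. No orbit visits $W_0$ twice.
Hence the new map is conjugate to a polynomial $s(z)\in\Fc_{e^L}$ by a
quasi-conformal map that is conformal in $A(f)$, fixes $0$, and is
tangent to the identity at infinity. The map $s$ is continuous and
satisfies $s(\pi_L(f))=f$. So it takes values in $\Uc_L$, and
$\pi_L\circ s=\mathrm{id}$. The image of $s$ is open by invariance of
domain. It is also closed in $\Uc_L$, being the set of fixed points of
$s\circ\pi_L$. Thus $s$ is onto, and $\pi_L$ is a bijection.
\end{proof}

\subsection{Passing to the unit circle}
We will use the vector form of Fatou's theorem: a bounded holomorphic
function on a half-plane with values in a separable Hilbert space has
nontangential limits \emph{in norm} at almost every boundary point
\cite[Chapter 4]{rr85}.

\begin{proof}[Proof of Theorem B]
Put $X=\Nc_{\la_0}\cap\{G\le 1\}$. For $L\in\Lb$ and a capture component
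$\Uc\subset\Fc_{\la_0}$, set
$$
\Gamma_0(L)=\partial\Phi_L|_X\in L^2(X),\qquad
\Gamma_\Uc(L)=\Big(\frac{d}{d\zeta}\,
\psi_\Uc\big(L,\gamma_Y(L,\zeta)\big)\Big)_Y\in\bigoplus_YL^2(\disk).
$$
Let $\Gamma(L)$ be the vector with components $\Gamma_0(L)$ and all
$\Gamma_\Uc(L)$. It lies in a separable Hilbert space that does not
depend on $L$.

By Theorem A, the Jacobian of $\Phi_L$ equals $|\partial\Phi_L|^2$
almost everywhere on $X$. Hence $\|\Gamma(L)\|^2$ is the total area of
$\Phi_L(X)$ and of the $\psi_\Uc$-images of all bubbles. These sets are
pairwise disjoint and lie in $\Fc_{e^L}\cap\{G\le 1\}$. So $\Gamma$ is
bounded. Its components are weakly holomorphic in $L$, and therefore
$\Gamma$ is holomorphic.

By Fatou's theorem, for almost every irrational $\theta$ the function
$\Gamma$ has a nontangential limit $\Gamma^*$ at $2\pi i\theta$. Fix
such a $\theta$. Define $L_n$ by \eqref{e:L} from the continued fraction
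convergents $p_n/q_n$ of $\theta$ with $q_n\ge 2$. Since
$|\theta-p_n/q_n|<1/q_n^2$, we have
$|L_n-2\pi i\theta|\le 2|\Re L_n|$. Thus
$\|\Gamma(L_n)-\Gamma^*\|\to 0$.

Let $\Dc$ be as in the statement. The set $\Pc$ is closed and $G$ is
continuous. So, for large $n$, the copy of $\Dc$ in $\Fc_{e^{L_n}}$ is
disjoint from $\Pc$ and lies in $\{G\le 1\}$. It is therefore covered by
$\Phi_{L_n}(X)$ and by capture components. Put
$$
X_n=\{b\in X:\Phi_{L_n}(b)\in\Dc\},\qquad
I_n=\{\Uc:\Uc_{L_n}\cap\Dc\ne\varnothing\}.
$$
By Theorem A and Lemmas~\ref{l:bubbles} and~\ref{l:param},
\begin{equation}\label{e:area}
\area\Dc\le\int_{X_n}|\Gamma_0(L_n)|^2\,dA
+C_0\sum_{\Uc\in I_n}\|\Gamma_\Uc(L_n)\|^2 .
\end{equation}

Suppose that no cell has the required property. Then each point of $X$
lies in only finitely many $X_n$, and each $\Uc$ lies in only finitely
many $I_n$. By dominated convergence, the right side of \eqref{e:area}
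tends to $0$ if $\Gamma(L_n)$ is replaced by $\Gamma^*$. Since
$\Gamma(L_n)\to\Gamma^*$ in norm, it tends to $0$ as written. This
contradicts $\area\Dc>0$.
\end{proof}

Fatou's theorem is the only step at which multipliers are discarded. The
proof works for every irrational $\theta$ such that $\Gamma(L_n)$ has a
subsequence converging in norm.

\section{Proof of Theorem C}\label{s:proofC}

We need the stability of periodic rays \cite[Lemma B.1]{gm93}. Suppose
that a smooth periodic external ray of $f$ lands at a repelling point.
Then, for all polynomials near $f$, the ray of the same argument is
smooth and lands at the holomorphic continuation of that point.

\begin{lem}\label{l:nobounded}
Let $\theta$ be an irrational number for which the conclusion of
Theorem~B holds, and let $\la=e^{2\pi i\theta}$. Then
$\thu(\Pc_\la)=\Pc_\la$.
\end{lem}

\begin{proof}
Suppose that $\Fc_\la\sm\Pc_\la$ has a bounded component $\Wc$. By
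Theorem~\ref{t:bot}, $\Wc\subset\cu_\la$.

For maps in $\Wc$, all periodic points other than $0$ are repelling
(cf.\ \cite[Corollary 5.4]{bopt16}). Indeed, such a point cannot be
attracting. Suppose it is neutral. When one critical point escapes, all
cycles other than $0$ are repelling by the Fatou--Shishikura inequality.
So the multiplier of our point is a non-constant algebraic function of
$b$. The point could then be made attracting within the open set $\Wc$,
which is impossible.

Choose a closed disk $\Dc\subset\Wc$, and let $S$ be a cell given by
Theorem B. Passing to a subsequence, we find $g_n\in S$ such that
$f_n=\Phi_{L_n}(g_n)$ converges to a map $f\in\Dc$. The cell $S$ is
disjoint from $\Pc_{\la_0}$. For a capture component, this holds because
it is open and disjoint from $\Hc$. For a point, it holds because the
motion preserves $\Pc$ and $f\notin\Pc$. By Theorems~\ref{t:bot}
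and~\ref{t:pt}, $\Pc_{\la_0}=\cu_{\la_0}$. So a map $g\in S$ has one of
the following three properties.

\smallskip
(a) \emph{The set $J(g)$ is disconnected.} Then $S=\{g\}$ and
$G(f_n)=G(g)>0$. Hence $G(f)>0$, which is false.

\smallskip
(b) \emph{The map $g$ has a non-repelling periodic point other than
$0$}, say of period $k$. Again $S=\{g\}$. Each $f_n$ is conjugate to
$g$, so it has such a point $x_n\ne 0$. Since $\la^k\ne 1$, the point
$0$ is a simple root of $f^{\circ k}(z)=z$. Hence the points $x_n$ stay
away from $0$. They accumulate at a non-repelling periodic point of $f$
other than $0$, a contradiction.

\smallskip
(c) \emph{The set $J(g)$ is connected and has a repelling periodic
cutpoint.} Then two periodic rays of $g$, with arguments
$\vartheta_1\ne\vartheta_2$, land at this point. If $S$ is a capture
component, all periodic rays of maps in $S$ land at repelling points. By
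stability, the rays of arguments $\vartheta_1$ and $\vartheta_2$ then
land together throughout $S$. The motion preserves external arguments,
so in either case these rays land together for every $f_n$.

The map $f$ has a connected Julia set and no parabolic points. So its
rays of arguments $\vartheta_1$ and $\vartheta_2$ land at repelling
points. By stability, these two points coincide. Thus $f$ has a
repelling periodic cutpoint, contrary to $f\in\cu_\la$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\Ec$ consist of the roots of unity and of all $\la\in\uc$ with
$\thu(\Pc_\la)\ne\Pc_\la$. By Theorem B and Lemma~\ref{l:nobounded},
$\Ec$ has measure zero.

Fix $b\in\C$. Since $\Pc$ is compact, the condition $b\notin\Pc_\la$ is
open in $\la$. The condition $b\notin\thu(\Pc_\la)$ is also open,
because a path from $b$ to infinity that avoids $\Pc_\la$ avoids all
nearby slices of $\Pc$. So the set of $\la\in\uc$ with
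$b\in\thu(\Pc_\la)\sm\Pc_\la$ is a countable union of closed sets. Every
bounded complementary component contains a point $b$ with rational
coordinates. Taking the union over such $b$, we see that $\Ec$ is a
countable union of closed sets, each of measure zero.

Let $\la\in\uc\sm\Ec$. Claim (1) holds by the definition of $\Ec$. Claim
(2) follows from (1), Theorem~\ref{t:bot} and \eqref{e:sandwich}.

It remains to prove (3). If $f\notin\Pc_\la$, then by (1) and (2) it
lies in the unbounded component of $\Fc_\la\sm\Pc'_\la$, and
Theorem~\ref{t:bopt} applies. Conversely, let $f$ be immediately
renormalizable. Then so is every nearby $g\in\Fc$. If $0$ is attracting
for $g$, its immediate basin lies in the filled Julia set of the
quadratic-like restriction, and so contains only one critical point.
Thus $g\notin\Hc$, and hence $f\notin\Pc_\la$.
\end{proof}

\end{document}
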